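# A short proof of the Doherty–Miller theorem on Sobolev removability of the Brownian graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doherty and Miller proved that the graph of one-dimensional Brownian motion is almost surely not $W^{1,p}$-removable for any $p<\infty$, but is $W^{1,\infty}$-removable. We give short proofs of both statements. For the first, a single martingale inequality lets us turn local time into an explicit exceptional function that works for all finite $p$ at once. The second follows from Brownian scaling and a comparison of two expectations.

## 1. Introduction

Let $K\subset\mathbb R^2$ be compact and let $D\supset K$ be open. The set $K$ is *$W^{1,p}$-removable* in $D$ if every continuous function on $D$ that belongs to $W^{1,p}(D\setminus K)$ also belongs to $W^{1,p}(D)$. Let $(B_t)_{t\ge0}$ be a standard one-dimensional Brownian motion, and let
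$$\Gamma=\{(t,B_t):0\le t\le1\}.$$

**Theorem.** *Almost surely, the following hold for every open set $D\supset\Gamma$.*

**(a)** *There is a continuous function on $D$ that belongs to $W^{1,p}(D\setminus\Gamma)$ for every $p\in[1,\infty)$, but not to $W^{1,1}_{\rm loc}(D)$. In particular, $\Gamma$ is not $W^{1,p}$-removable for any $p\in[1,\infty)$.*

**(b)** *$\Gamma$ is $W^{1,\infty}$-removable in $D$.*

### Previous work

Non-removability for $p<\infty$ and removability for $p=\infty$ are the two main results of Doherty and Miller [DM]. They build on the work of Kaufman [K] and Tecu [T] on deterministic Hölder graphs.

Liu [L] has since proved that $\Gamma$ is not conformally removable. His proof uses the upcrossing estimate of [DM] and a refinement of their random tree of rectangles. He also reports that all $1/2$-Hölder graphs are $W^{1,\infty}$-removable, extending Tecu's result for exponents above $1/2$. Brownian paths are not $1/2$-Hölder, so this does not give (b). To our knowledge, the proofs in [DM] are the simplest previously available for the full theorem.

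### What is new

*Non-removability.* The proof in [DM] counts upcrossings using the Ray–Knight theorem and a large deviation bound. It then shows that a branching family of good rectangles survives with positive probability, distributes mass on this family by partitions of unity, and upgrades positive probability to probability one. The construction depends on $p$.

We replace all of the probability in that argument by one Borel–Cantelli estimate (Lemma 1), which holds on *every* short dyadic interval. No rectangles have to be selected, and the exceptional function is given by the three formulas (3), (5) and (6). As a by-product, one function serves all finite $p$, and its gradient off $\Gamma$ has a stretched exponential moment.

*Removability.* The proof in [DM] uses the vanishing of the $1/2$-dimensional Hausdorff measure of the zero set, Itô's excursion decomposition, the law of the maximum of an excursion, and a joint measurability argument in the level and the path. We replace these by Lemma 2, which needs only scaling and the strong Markov property.

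### Borrowed ideas

We keep two general strategies from [T, DM]: the exceptional function is a devil's staircase on horizontal lines, and removability is proved by making detours around the graph.

Exponential bounds for differences of local times go back to Blumenthal and Getoor [BG]; see also Barlow [B]. The martingale in Lemma 1 is of the standard kind used to prove Ray–Knight theorems [RY, Ch. XI]. Formula (3) is the classical Lipschitz envelope, as in McShane [M]. The rule (5) is modelled on the proof of Frostman's lemma by flows on a tree [MP, Ch. 4]. The comparison of expectations in Lemma 2 is of the kind used to show that random self-similar sets have zero Hausdorff measure in their dimension; see Graf [G].

### Notation and standard facts

We write $|J|$ for the length of an interval $J$, so that $|B(J)|$ is the oscillation of $B$ on $J$. We write $a_+=\max(a,0)$. Let $\mathcal D_n$ be the family of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$. The left and right halves of $I$ are $I^-$ and $I^+$.

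Almost surely, $B$ is Hölder continuous on $[0,1]$ of every order less than $1/2$. Part (a) also uses the following textbook facts about the jointly continuous local time $L_t^x$ of $B$ [RY, Ch. VI, §1]. For $I=[s,t]$, put $\ell_I(x)=L_t^x-L_s^x$.

* **Occupation density.** The measure $dL_t^x$ is positive and carried by $\{t:B_t=x\}$. The function $\ell_I$ vanishes off $B(I)$, and $\int\ell_I(x)\,dx=|I|$.
* **Hölder continuity.** Almost surely there is $C<\infty$ such that $|L_t^x-L_t^y|\le C|x-y|^{1/3}$ for all $t\in[0,1]$ and $x,y\in\mathbb R$.
* **Tanaka's formula.** If $F$ is continuous and piecewise affine with finitely many pieces, then
$$dF(B_t)=F'(B_t)\,dB_t+\tfrac12\sum_a\big(F'(a+)-F'(a-)\big)\,dL_t^a.$$

## 2. Non-removability for $p<\infty$

The function $(t,y)\mapsto L_t^y$ is continuous and increases in $t$ only on the graph of $B$. It fails to be an exceptional function only because it is rough in $y$. The next lemma lets us replace it by Lipschitz functions of $y$, with a small loss at each dyadic scale.

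**Lemma 1.** *Almost surely, for all sufficiently large $n$, all $I\in\mathcal D_n$ and all $x,y\in\mathbb R$,*
$$n\,\ell_I(x)\le(n+1)\,\ell_I(y)+n^4|x-y|+4^{-n}.\tag{1}$$

*Proof.* Fix $n\ge1$, $I=[s,t]$ and $x\ne y$, and put $h=|x-y|$. Let $F$ be the continuous function with $F(x)=n+1$ and $F(y)=n$ that is affine between $x$ and $y$ and constant on each of the two remaining half-lines. Its slope jumps by $-1/h$ at $x$ and by $1/h$ at $y$. Set
$$A_r=\frac1{2h}\left(\frac{L_r^x}{n+1}-\frac{L_r^y}{n}\right).$$
Tanaka's formula gives
$$dF(B_r)=F'(B_r)\,dB_r+\frac{dL_r^y-dL_r^x}{2h}=F'(B_r)\,dB_r-F(B_r)\,dA_r.$$
By the product rule, $F(B_r)e^{A_r-A_s}$, $r\ge s$, is a positive local martingale, and hence a supermartingale. Since $n\le F\le n+1$, it follows that $\mathbb E\,e^{A_t-A_s}\le2$. Now
$$A_t-A_s=\frac{n\ell_I(x)-(n+1)\ell_I(y)}{2n(n+1)h}$$
and $2n(n+1)\le4n^2$. Markov's inequality therefore gives
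$$\mathbb P\big(n\ell_I(x)>(n+1)\ell_I(y)+n^4|x-y|\big)\le2e^{-n^2/4}.\tag{2}$$
This bound is trivial when $x=y$.

There are $e^{O(n)}$ triples $(I,x,y)$ with $I\in\mathcal D_n$ and $x,y\in2^{-9n}\mathbb Z\cap[-n,n]$. By Borel–Cantelli, almost surely, for all large $n$ the event in (2) occurs for none of them. Rounding arbitrary $x,y\in[-n,n]$ to this grid introduces an error of $O(n8^{-n}+n^42^{-9n})$, by Hölder continuity of local time. This is eventually less than $4^{-n}$, so (1) holds for $x,y\in[-n,n]$.

Finally, $B([0,1])\subset(-n,n)$ for large $n$. Replacing $x,y\in\mathbb R$ by their nearest points in $[-n,n]$ then changes neither local time and does not increase $|x-y|$. Thus (1) holds for all $x,y$. ∎

**Proof of Theorem (a).** The rest of the argument is deterministic. Fix $m\ge2$ such that, for all $n\ge m$ and $I\in\mathcal D_n$, inequality (1) holds and $|B(I)|\le2^{-n/3}$.

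*Step 1: a subadditive family.* For $I\in\mathcal D_n$ with $n\ge m$, define
$$w_I(y)=\sup_{x\in\mathbb R}\big(n\ell_I(x)-n^4|x-y|-2\cdot4^{-n}\big)_+.\tag{3}$$
Taking $x=y$ for the lower bound and using (1) for the upper bound, we get
$$\big(n\ell_I-2\cdot4^{-n}\big)_+\le w_I\le\big((n+1)\ell_I-4^{-n}\big)_+.\tag{4}$$
The function $w_I$ is $n^4$-Lipschitz by (3) and vanishes off $B(I)$ by (4). Hence $w_I\le n^42^{-n/3}$.

Since $\int\ell_I=2^{-n}$ and $|B(I)|\le1$, we have $\max\ell_I\ge2^{-n}$. As $n\ge2$, the lower bound in (4) shows that $w_I\not\equiv0$.

Since $\ell_I=\ell_{I^-}+\ell_{I^+}$, adding the lower bounds in (4) for the two halves of $I$ gives
$$w_{I^-}+w_{I^+}\ge\big((n+1)\ell_I-4^{-n}\big)_+\ge w_I.$$

*Step 2: an additive family.* Put $f_I=w_I$ for $I\in\mathcal D_m$, and define recursively
$$f_{I^-}=\min(f_I,\,w_{I^-}),\qquad f_{I^+}=(f_I-w_{I^-})_+.\tag{5}$$
Then $f_I=f_{I^-}+f_{I^+}$. By induction, for $I\in\mathcal D_n$,
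$$0\le f_I\le w_I\qquad\text{and}\qquad f_I\text{ is }n^5\text{-Lipschitz}.$$
The first claim passes to the halves because $w_I-w_{I^-}\le w_{I^+}$. The second does so because $n^5+(n+1)^4\le(n+1)^5$.

*Step 3: the staircase.* For $n\ge m$, define a Lipschitz function on $\mathbb R^2$ by
$$u_n(t,y)=\sum_{I\in\mathcal D_n}\frac{|I\cap(-\infty,t]|}{|I|}\,f_I(y).\tag{6}$$
The compact sets $\Gamma_n=\bigcup_{I\in\mathcal D_n}I\times B(I)$ decrease to $\Gamma$ and have area at most $2^{-n/3}$. Since $f_I$ vanishes off $B(I)$, we have $\partial_tu_n=0$ almost everywhere off $\Gamma_n$.

Additivity gives
$$(u_{n+1}-u_n)(t,y)=\sum_{I\in\mathcal D_n}\frac{\operatorname{dist}(t,\mathbb R\setminus I)}{|I|}\,\big(f_{I^-}(y)-f_{I^+}(y)\big).$$
For each $t$, at most one coefficient in this sum is nonzero, and it is at most $1/2$. Also $|f_{I^-}-f_{I^+}|\le f_I\le w_I$. Therefore $u_{n+1}-u_n$ vanishes off $\Gamma_n$, is at most $n^42^{-n/3}$ in absolute value, and is $(n+1)^5$-Lipschitz in $y$.

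It follows that $u_n$ converges uniformly to a bounded continuous function $u$, and that $u=u_n$ off $\Gamma_n$. In particular, $u$ is locally Lipschitz off $\Gamma$. If $M$ is the Lipschitz constant of $u_m$, then
$$\partial_tu=0\quad\text{and}\quad|\partial_yu|\le M+n^6\qquad\text{almost everywhere off }\Gamma_n.$$
Summing over the sets $\Gamma_n\setminus\Gamma_{n+1}$, we obtain, for every bounded open set $Q$ and every $p<\infty$,
$$\int_{Q\setminus\Gamma}|\nabla u|^p\le M^p\operatorname{area}(Q)+\sum_{n\ge m}\big(M+(n+1)^6\big)^p\,2^{-n/3}<\infty.\tag{7}$$

Suppose that $u\in W^{1,1}_{\rm loc}(\mathbb R^2)$. Since $\Gamma$ has zero area, the weak derivative $\partial_tu$ vanishes, so the continuous function $u$ does not depend on $t$. This is impossible, because
$$u(0,\cdot)=0,\qquad u(1,\cdot)=\sum_{I\in\mathcal D_m}w_I\not\equiv0.$$

Given $D$, choose $\chi\in C_c^\infty(D)$ equal to $1$ near $\Gamma$. By (7), $\chi u\in W^{1,p}(D\setminus\Gamma)$ for all $p<\infty$. Since $(1-\chi)u$ is locally Lipschitz on $\mathbb R^2$ and $u\notin W^{1,1}_{\rm loc}(\mathbb R^2)$, we have $\chi u\notin W^{1,1}_{\rm loc}(D)$. ∎

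**Remark.** The summation in (7) also shows that $\int_{Q\setminus\Gamma}\exp(|\nabla u|^\beta)<\infty$ for every $\beta\in(0,1/6)$.

## 3. Removability for $p=\infty$

For a level $y$ and a compact interval $J\subset[0,\infty)$, define
$$V_y(J)=\inf\sum_{i:\;y\in B(J_i)}|B(J_i)|,$$
where the infimum is over all subdivisions of $J$ into finitely many consecutive closed intervals $J_i$. This quantity controls the extra length needed to cross $J$ at height $y$ by making detours over the graph.

The sum is upper semicontinuous in the division points, because $y\in B(J_i)$ is a closed condition. Rational interior division points therefore suffice, and $V_y(J)$ is a measurable function of the path and the endpoints of $J$. The following properties are immediate.

* $V_y(J)\le|B(J)|$, and $V_y(J)$ is nondecreasing in $J$.
* $V_y([a,c])\le V_y([a,b])+V_y([b,c])$ for $a\le b\le c$.
* $V_y([a,b])=0$ if $B\ne y$ on $[a,b)$. To see this, use one division point close to $b$.

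**Lemma 2.** *For each fixed $y$, almost surely $V_y(J)=0$ for all $J$.*

*Proof.* By the strong Markov property at the hitting time of $y$ and the properties above, we may assume that $y=0$. Let
$$T_r=\inf\{t:|B_t|=r\},\qquad X_r=V_0([0,T_r]).$$
Then $0\le X_r\le2r$, and by Brownian scaling $X_r$ has the law of $rX_1$. Since $T_r\to\infty$ as $r\to\infty$, it suffices to show that $X_1=0$ almost surely.

Put $\sigma_1=0$, and for $i\ge1$ let
$$\tau_i=\inf\{t>\sigma_i:|B_t|=1\},\qquad\sigma_{i+1}=\inf\{t>\tau_i:B_t=0\},\qquad Y_i=V_0([\sigma_i,\tau_i]).$$
Let $N$ be the first $i$ for which $|B|$ reaches $2$ during $[\tau_i,\sigma_{i+1}]$. Given the past at $\sigma_i$, the variable $Y_i$ has the law of $X_1$. Given the past at $\tau_i$, the probability that $|B|$ reaches $2$ before $0$ is $1/2$. Hence the $Y_i$ are independent copies of $X_1$, the variable $N$ is independent of them, and $\mathbb P(N=k)=2^{-k}$ for $k\ge1$.

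Since $T_2\le\sigma_{N+1}$ and $V_0([\tau_i,\sigma_{i+1}])=0$ for every $i$, monotonicity and subadditivity give
$$X_2\le S:=Y_1+\dots+Y_N.$$
On the other hand,
$$\mathbb E S=\mathbb E N\cdot\mathbb E X_1=2\,\mathbb E X_1=\mathbb E X_2.$$
Thus $S=X_2\le4$ almost surely. For every $k\ge1$, we conclude that
$$0=\mathbb P(S>4)\ge2^{-k}\,\mathbb P(X_1>4/k)^k.$$
Therefore $X_1=0$ almost surely. ∎

**Proof of Theorem (b).** Almost surely, the conclusion of Lemma 2 holds for all rational $y$. Fix such a path.

First let $D=\mathbb R^2$. Let $f$ be continuous on $\mathbb R^2$ and belong to $W^{1,\infty}(\mathbb R^2\setminus\Gamma)$. We may assume that $|\nabla f|\le1$ almost everywhere off $\Gamma$, so that $f$ is locally $1$-Lipschitz there. By continuity, $f$ is $1$-Lipschitz on every segment that meets $\Gamma$ in at most one point. This covers all vertical segments, and all horizontal segments in $\{t\le0\}$ or in $\{t\ge1\}$.

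Let $J=[a,b]\subset[0,1]$. If $y\notin B(J)$, the segment $J\times\{y\}$ misses $\Gamma$, so
$$|f(b,y)-f(a,y)|\le|J|.$$
If $y\in B(J)$, go up from $(a,y)$ to height $\max_JB+\varepsilon$, then across, and then down to $(b,y)$. Letting $\varepsilon\downarrow0$ gives
$$|f(b,y)-f(a,y)|\le|J|+2|B(J)|.$$
Apply these two bounds to the pieces of a subdivision of $J$, sum, and take the infimum. For rational $y$, this yields
$$|f(b,y)-f(a,y)|\le|J|+2V_y(J)=b-a.$$

Thus $f$ is $1$-Lipschitz on every horizontal line of rational height, and by continuity on every horizontal line. It is also $1$-Lipschitz on every vertical line, and it is bounded. Hence $f\in W^{1,\infty}(\mathbb R^2)$.

For general $D$, choose $\chi\in C_c^\infty(D)$ equal to $1$ near $\Gamma$, and apply the above to $\chi f$ extended by zero. The remainder $(1-\chi)f$ vanishes near $\Gamma$, so it already belongs to $W^{1,\infty}(D)$. ∎
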